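\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dashind}{-Ind}

\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\SA}{\widehat{A}}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\hV}{\widehat{\mathcal V}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Interactions and atomic representations]{Ideals in crossed products for interactions\\ via atomic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kwa\'sniewski's theorem on faithful representations, ideals and simplicity of the crossed product of a unital $C^*$-algebra $A$ by a corner interaction. It rests on one observation: the partial isometries that define the dual map on $\widehat{A}$ make the direct sum of all irreducible representations of $A$ covariant. This representation takes the place of the Hilbert bimodules, induced representations, Fell bundles and quotient systems used in earlier proofs. The argument also applies to crossed products by arbitrary Hilbert bimodules.
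\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{kwa-inter} Kwa\'sniewski studied \emph{corner interactions}, that is, those interactions $(\VV,\HH)$ in the sense of Exel \cite{exel-inter} whose ranges are hereditary in the underlying unital $C^*$-algebra $A$. Such a pair has a crossed product $C^*(A,\VV,\HH)$ and a dual partial homeomorphism $\hV$ of the spectrum $\SA$. The main structure theorem \cite[Theorem 2.20]{kwa-inter} relates the two. Topological freeness of $\hV$ gives a \emph{uniqueness theorem}, freeness gives a \emph{description of all ideals}, and topological freeness together with minimality gives \emph{simplicity}. The Cuntz--Krieger uniqueness theorem for finite graphs and its companions are deduced in \cite{kwa-inter} from this result.

The known proofs have several layers. One first builds a Hilbert bimodule $X$, identifies $C^*(A,\VV,\HH)$ with the crossed product $A\rtimes_X\Z$ of \cite{aee}, and identifies $\hV^{-1}$ with Rieffel induction \cite[Lemma 2.11, Propositions 2.14, 2.19]{kwa-inter}. Then one applies \cite{kwa}. There uniqueness is proved using the $\Z$-bundle of tensor powers of $X$, and the ideals are found using quotient bimodules and the classification of gauge-invariant ideals, cf.\ \cite{katsura}. Instead of \cite{kwa} one may use the results of B. Abadie and F. Abadie on Fell bundles \cite{abadie}, or the more general theory of aperiodic inclusions \cite{kwa-meyer}. Both still require the first step.

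The aim of this note is to prove the whole theorem directly from the definitions (Theorem \ref{main} below). We make only one construction. To say that the dual map sends $\pi$ to $\sigma$ is to say that a certain partial isometry exists between the spaces of $\pi$ and $\sigma$. Adding up these partial isometries gives a representation $\rho$ of $C^*(A,\VV,\HH)$ which extends the reduced atomic representation $\bigoplus_{\pi\in\SA}\pi$ of $A$. It serves three purposes.

$\bullet$ \emph{Embedding of $A$}. Since $\rho$ is faithful on $A$, the algebra $A$ embeds into the crossed product. So no Hilbert module or regular representation has to be constructed.

$\bullet$ \emph{Invariant sets}. A subset of $\SA$ is invariant exactly when the corresponding summands form a subrepresentation of $\rho$. This gives the passage from ideals to invariant sets and back (Lemma \ref{invariant sets}). The Rieffel correspondence and the theory of gauge-invariant ideals are not needed.

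$\bullet$ \emph{Periodic points}. Under $\rho$ a monomial of degree $d$ moves each summand $d$ steps along its orbit. So the Cauchy--Schwarz inequality and Schur's lemma tell us which monomials are annihilated by an extension of a pure state (Lemma \ref{states}). No tensor powers or induced representations appear.

\medskip

The two lemmas lead to a formula which recovers an ideal from its intersection with $A$ (Proposition \ref{formula}). All three parts of the theorem are read off from it, without passing to quotient systems.

Several ingredients are borrowed. The idea of testing the conditional expectation on an irreducible representation with no short period is that of Archbold and Spielberg \cite{AS} and of Antonevich and Lebedev \cite{AL}; see also O'Donovan \cite{Donovan}. Taking a common multiple of the periods comes from \cite[Lemma 3.2]{kwa}. The estimate is made modulo an arbitrary ideal in \cite[Theorem 3.3]{abadie}, which is the closest predecessor of Proposition \ref{formula}. Lemma \ref{states} is a form of the unique extension results in \cite[Theorem 2]{AW}, \cite[Theorem 2.4]{Zarikian} and \cite{kwa-meyer}, and the proof in \cite{Zarikian} also ends with Schur's lemma. For a single automorphism, covariance of the reduced atomic representation is folklore. What seems to be new is the use of this representation in place of all the machinery listed above.

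The definitions are recalled below, and Section \ref{proof section} contains the entire proof. Section \ref{bimodule section} is a complement: it shows that the same proof gives the theorem of \cite{kwa} on Hilbert bimodules. The six-term exact sequence and the computations for graphs in \cite{kwa-inter} are separate results, which we do not discuss.

\subsection{Preliminaries on corner interactions}

Ideals are closed and two-sided, and inner products are linear in the second variable. Let $A\neq\{0\}$ be a $C^*$-algebra, assumed unital until Section \ref{bimodule section}. No separability is assumed. We fix one representation $\pi:A\to\B(K_\pi)$ in each class in $\SA$ and identify the class with it. The map $I\mapsto\widehat{I}=\{\pi:\pi(I)\neq0\}$ is an order isomorphism from the ideals of $A$ onto the open subsets of $\SA$, and $I=\bigcap_{\pi\notin\widehat I}\ker\pi$. We will also use that states extend from $C^*$-subalgebras, and that inequivalent irreducible representations have no non-zero intertwiner (Schur's lemma). See \cite{Pedersen} for these facts.

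Let $\varphi:\Delta\to\varphi(\Delta)$ be a homeomorphism between open subsets of a space $M$. A set $F\subset M$ is \emph{invariant} if $\varphi(F\cap\Delta)=F\cap\varphi(\Delta)$, that is, if $t\in F\Leftrightarrow\varphi(t)\in F$ for all $t\in\Delta$. Complements of invariant sets are thus invariant. We call $\varphi$ \emph{topologically free on} an invariant set $F$ if for no $n>0$ does $\{t\in F:\varphi^n(t)=t\}$ contain a non-empty relatively open subset of $F$. We call $\varphi$ \emph{topologically free} if this holds for $F=M$, and \emph{free} if it holds for all closed invariant $F$. It is \emph{minimal} if $\emptyset$ and $M$ are the only closed invariant sets. None of these notions changes when $\varphi$ is replaced by $\varphi^{-1}$.

A \emph{corner interaction} consists of positive linear maps $\VV,\HH:A\to A$ whose ranges are hereditary subalgebras of $A$ and which satisfy
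$$
\VV\circ\HH\circ\VV=\VV,\qquad \HH\circ\VV\circ\HH=\HH,
$$
\begin{align*}
\VV(ab)&=\VV(a)\VV(b)&&\text{whenever $a$ or $b$ is in $\HH(A)$,}\\
\HH(ab)&=\HH(a)\HH(b)&&\text{whenever $a$ or $b$ is in $\VV(A)$.}
\end{align*}
Put $p:=\HH(1)$ and $q:=\VV(1)$. For $c\in\HH(A)$ we have $q\VV(c)=\VV(c)=\VV(c)q$, so $q$ is the unit of $\VV(\HH(A))=\VV(A)$. As this algebra is hereditary, it equals $qAq$. Likewise $p$ is a projection and $\HH(A)=pAp$. By the axioms, $\VV:pAp\to qAq$ and $\HH:qAq\to pAp$ are mutually inverse isomorphisms. In particular $\HH(q)=p$ and $\VV(p)=q$. Hence $\HH(qaq)=p\HH(a)p$ and $\VV(pap)=q\VV(a)q=\VV(a)$, which gives
\begin{equation}\label{corners}
\HH(qaq)=\HH(a),\qquad \HH(\VV(a))=pap,\qquad a\in A.
\end{equation}

For a projection $e\in A$, restricting $\pi$ to $eAe$ acting on $\pi(e)K_\pi$ is a homeomorphism from the open set $\{\pi\in\SA:\pi(e)\neq0\}$ onto the spectrum of $eAe$, see \cite[4.1.9]{Pedersen}. So the isomorphism $\HH:qAq\to pAp$ induces a homeomorphism
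$$
\hH:\{\pi\in\SA:\pi(p)\neq0\}\longrightarrow\{\sigma\in\SA:\sigma(q)\neq0\}.
$$
Explicitly, $\sigma=\hH(\pi)$ means that there is a partial isometry $u_\pi:K_\pi\to K_\sigma$ with
\begin{equation}\label{dual map}
u_\pi^*u_\pi=\pi(p),\qquad u_\pi u_\pi^*=\sigma(q),\qquad u_\pi^*\sigma(a)u_\pi=\pi(\HH(a))
\end{equation}
for all $a\in qAq$. The \emph{dual partial homeomorphisms} of the interaction are $\hH$ and $\hV=\hH^{-1}$.

A \emph{covariant representation} of $(\VV,\HH)$ is a unital representation $\rho$ of $A$ together with an operator $S$ on the same space such that
\begin{equation}\label{covariance}
S\rho(a)S^*=\rho(\VV(a)),\qquad S^*\rho(a)S=\rho(\HH(a)),\qquad a\in A.
\end{equation}
The \emph{crossed product} $C^*(A,\VV,\HH)$ is generated by a universal such pair $(i_A,s)$. By universality it carries the \emph{gauge action} $\gamma$ of the circle $\T$, which fixes $i_A(A)$ and satisfies $\gamma_z(s)=zs$.

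\section{The atomic representation and ideals in the crossed product}\label{proof section}

In this section $(\VV,\HH)$ is a corner interaction and $B:=C^*(A,\VV,\HH)$. We construct the representation $\rho$, prove two lemmas with its help, and deduce the theorem.

\subsection{The atomic representation}

Let $K:=\bigoplus_{\pi\in\SA}K_\pi$.

\begin{prop}\label{atomic}
There is a representation $\rho:B\to\B(K)$ such that $\rho\circ i_A=\bigoplus_{\pi\in\SA}\pi$ and, for every $\pi\in\SA$,
\begin{itemize}
\item[i)] $\{0\}\neq\rho(s)K_\pi\subset K_{\hH(\pi)}$ if $\hH(\pi)$ is defined, and $\rho(s)K_\pi=\{0\}$ otherwise;
\item[ii)] the same holds with $s^*$ and $\hH^{-1}$ in place of $s$ and $\hH$.
\end{itemize}
In particular, $i_A$ is injective.
\end{prop}

\begin{proof}
For each $\pi$ in the domain of $\hH$ choose $u_\pi$ as in \eqref{dual map}, where $\sigma=\hH(\pi)$. Neither side of the last equation in \eqref{dual map} changes when $a\in A$ is replaced by $qaq$, so it holds for all $a\in A$. Applying it to $\VV(a)$, conjugating by $u_\pi$ and using \eqref{corners}, we also get $u_\pi\pi(a)u_\pi^*=\sigma(\VV(a))$.

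Since $\hH$ is injective, the non-zero partial isometries $u_\pi$ have orthogonal initial spaces and orthogonal final spaces in $K$. Let $S$ be their strong sum and let $\rho:=\bigoplus\pi$. Summing the two equations above over $\pi$ gives \eqref{covariance}, because $\pi(\HH(a))=0$ when $\pi(p)=0$, and $\sigma(\VV(a))=0$ when $\sigma(q)=0$. The representation of $B$ determined by $(\rho,S)$ has the stated properties.
\end{proof}

From now on we regard $A$ as a subalgebra of $B$. A \emph{word} is a finite product of elements of $A\cup\{s,s^*\}$. Its \emph{degree} is the number of factors $s$ minus the number of factors $s^*$. Words span a dense subspace of $B$. Applying Proposition \ref{atomic} factor by factor, we see that for a word $x$ of degree $d$ and $\xi\in K_\pi$,
\begin{equation}\label{shift}
\rho(x)\xi\neq0\quad\Longrightarrow\quad \hH^d(\pi)\text{ is defined and }\rho(x)\xi\in K_{\hH^d(\pi)}.
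\end{equation}

\emph{Every word of degree zero lies in $A$.} Indeed, if such a word involves $s$ or $s^*$, then it involves both. It therefore has a segment $sas^*$ or $s^*as$ with $a\in A$ (possibly $a=1$). We replace this segment by $\VV(a)$ or $\HH(a)$ and repeat.

Since $\gamma_z(x)=z^dx$ for a word of degree $d$, the map $z\mapsto\gamma_z(b)$ is continuous for each $b\in B$. The positive contraction
$$
E(b):=\int_\T\gamma_z(b)\,dz
$$
fixes the words of degree zero and annihilates the others. Hence $E(B)=A$.

\subsection{Invariant sets and periodic points}

For an ideal $J$ in $B$ put
$$
F_J:=\{\pi\in\SA:\pi(J\cap A)=0\}=\SA\setminus\widehat{J\cap A}.
$$

\begin{lem}\label{invariant sets}
The sets of the form $F_J$ are exactly the closed invariant subsets of $\SA$.
\end{lem}

\begin{proof}
By Proposition \ref{atomic}, a set $F\subset\SA$ is invariant if and only if the space $K_F:=\bigoplus_{\pi\in F}K_\pi$ is $\rho(B)$-invariant. If $F$ is closed and invariant, let $J$ be the kernel of the subrepresentation of $\rho$ on $K_F$. Then $J\cap A=\bigcap_{\pi\in F}\ker\pi$, so $F_J=F$.

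Conversely, let $J$ be any ideal. The set $F_J$ is closed. The vectors in $K_\pi$ annihilated by $\pi(J\cap A)$ form a closed $\pi(A)$-invariant subspace, so this subspace is $K_\pi$ if $\pi\in F_J$ and $\{0\}$ otherwise. Thus $K_{F_J}=\{\xi\in K:\rho(J\cap A)\xi=0\}$. For $\xi$ in this space, $a\in J\cap A$ and a word $x$, we have $x^*a^*ax\in J\cap A$, and therefore $\rho(a)\rho(x)\xi=0$. So $K_{F_J}$ is $\rho(B)$-invariant.
\end{proof}

\begin{lem}\label{states}
Let $\xi\in K_\pi$ be a unit vector and let $f$ be a state on $B$ such that $f(a)=\langle\xi,\pi(a)\xi\rangle$ for $a\in A$. If $f(x)\neq0$ for a word $x$ of degree $d$, then $\hH^d(\pi)$ is defined and equals $\pi$.
\end{lem}

\begin{proof}
Put $\eta:=\rho(x)\xi$. For $b\in A$ the word $x^*b^*bx$ lies in $A$, so $f(x^*b^*bx)=\|\rho(b)\eta\|^2$. The Cauchy--Schwarz inequality for $f$ now reads
$$
|f(a^*bx)|\leq\|\rho(a)\xi\|\,\|\rho(b)\eta\|,\qquad a,b\in A.
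$$
Taking $a=b=1$ shows that $\eta\neq0$. By \eqref{shift}, $\sigma:=\hH^d(\pi)$ is defined and $\eta\in K_\sigma$. The vectors $\xi$ and $\eta$ are cyclic for $\pi$ and $\sigma$, so the inequality yields a contraction $T:K_\sigma\to K_\pi$ with
$$
\langle\pi(a)\xi,\,T\sigma(b)\eta\rangle=f(a^*bx),\qquad a,b\in A.
$$
For $c\in A$ the identity $a^*(cb)=(c^*a)^*b$ gives $T\sigma(c)=\pi(c)T$. Also $T\neq0$, because $\langle\xi,T\eta\rangle=f(x)$. By Schur's lemma $\sigma=\pi$.
\end{proof}

\subsection{Uniqueness, ideal lattice and simplicity}

\begin{prop}\label{formula}
Let $J$ be an ideal in $B$. If $\hV$ is topologically free on $F_J$, then
\begin{equation}\label{ideal formula}
J=\{b\in B:E(b^*b)\in J\cap A\}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $E(b^*b)\in J$, and let $f$ be any state on $B$ vanishing on $J$. The function $z\mapsto f(\gamma_z(b^*b))$ is continuous, non-negative and has integral zero. Its value $f(b^*b)$ at $z=1$ is therefore zero. As $f$ was arbitrary, $b\in J$.

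For the other inclusion it is enough to show that $E(b)\in J\cap A$ for every positive $b\in J$. Suppose not. Then, after rescaling $b$, the set
$$
U:=\{\pi\in F_J:\|\pi(E(b))\|>2\}
$$
is non-empty. It is open in $F_J$, because it consists of those $\pi\in F_J$ that do not vanish on $(E(b)-2)_+$. Choose a finite sum of words $c$ with $\|b-c\|<1$, and let $n>0$ be a common multiple of the non-zero degrees of these words. By topological freeness some $\pi\in U$ is not a fixed point of $\hH^n$. Then $\pi$ is not a fixed point of $\hH^d$ for any of these degrees $d$.

Take a unit vector $\xi\in K_\pi$ with $\langle\xi,\pi(E(b))\xi\rangle>2$. Since $\pi\in F_J$, this vector defines a state on $A/(J\cap A)\subset B/J$. Extend it to $B/J$ and view the extension as a state $f$ on $B$ which vanishes on $J$. Then $f(b)=0$, and $f(c)=f(E(c))$ by Lemma \ref{states}. Hence
$$
2<f(E(b))=f(E(b-c))+f(c-b)\leq2\|b-c\|<2,
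$$
a contradiction.
\end{proof}

\begin{thm}[{\cite[Theorem 2.20]{kwa-inter}}]\label{main}
For every corner interaction $(\VV,\HH)$ over a unital $C^*$-algebra $A$ the following hold.
\begin{itemize}
\item[i)] Suppose $\hV$ is topologically free. Then a representation of $C^*(A,\VV,\HH)$ is faithful as soon as its restriction to $A$ is.
\item[ii)] Suppose $\hV$ is free. Then $J\mapsto\widehat{J\cap A}$ maps the lattice of ideals of $C^*(A,\VV,\HH)$ isomorphically onto the lattice of open $\hV$-invariant subsets of $\SA$.
\item[iii)] Suppose $\hV$ is minimal and topologically free. Then $C^*(A,\VV,\HH)$ is simple.
\end{itemize}
\end{thm}

\begin{proof}
i) The kernel $J$ of such a representation satisfies $J\cap A=\{0\}$, so $F_J=\SA$. Formula \eqref{ideal formula} applies both to $J$ and to the zero ideal, with the same right-hand side. Hence $J=\{0\}$.

ii) The map preserves inclusions, and by Lemma \ref{invariant sets} its range is the family of open invariant sets. If $\widehat{J\cap A}\subset\widehat{J'\cap A}$, then $J\cap A\subset J'\cap A$, and so $J\subset J'$ by \eqref{ideal formula}. Thus the map is an order isomorphism, and hence a lattice isomorphism.

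iii) The only closed invariant sets are $\emptyset$ and $\SA$, so $\hV$ is free. By ii) there are exactly two ideals.
\end{proof}

\begin{rem}
The proof makes the conclusions concrete. In i) the representation $\rho$ is faithful. In ii) the ideal attached to an open invariant set $U$ is the kernel of $\rho$ restricted to $\bigoplus_{\pi\notin U}K_\pi$. In general $\rho$ need not be faithful: for $A=\C$ and $\VV=\HH=\mathrm{id}$ it is a character of $B=C(\T)$. Only its faithfulness on $A$ was used.
\end{rem}

\begin{rem}
The operators $u_\pi$ can be chosen independently of one another because the dynamics has a single generator. This shortcut is not available for the general groups treated in \cite{AS}, \cite{abadie}. For example, if $\Z^2$ acts on $M_2(\C)$ by conjugation with two anticommuting unitaries, then the reduced atomic representation is not covariant.
\end{rem}

\section{Hilbert bimodules via atomic representations}\label{bimodule section}

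In this section we check that the same proof yields the result of \cite{kwa} from which Theorem \ref{main} was originally derived, quoted as \cite[Theorem 1.1]{kwa-inter}.

Let $A$ be possibly non-unital and let $X$ be a Hilbert bimodule over $A$. Thus $X$ is a left and a right Hilbert $A$-module, and ${}_A\langle x,y\rangle z=x\langle y,z\rangle_A$ for $x,y,z\in X$. The crossed product $A\rtimes_X\Z$ of \cite{aee} is the universal $C^*$-algebra generated by a homomorphic image of $A$ and a linear image of $X$, in which the module actions become products and
\begin{equation}\label{bimodule relations}
x^*y=\langle x,y\rangle_A,\qquad xy^*={}_A\langle x,y\rangle,\qquad x,y\in X.
\end{equation}
Its gauge action fixes $A$ and multiplies $X$ by $z\in\T$. For $\pi\in\SA$ let $X\dashind(\pi)$ be the representation of $A$ by left multiplication on $X\otimes_\pi K_\pi$, where $\langle x\otimes\xi,y\otimes\eta\rangle=\langle\xi,\pi(\langle x,y\rangle_A)\eta\rangle$. This defines a homeomorphism $X\dashind$ from $\{\pi:\pi(\langle X,X\rangle_A)\neq0\}$ onto $\{\sigma:\sigma({}_A\langle X,X\rangle)\neq0\}$, see \cite[Section 3.3]{morita}.

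\begin{thm}[\cite{kwa}]
Theorem \ref{main} remains true with $A\rtimes_X\Z$ and $X\dashind$ in place of $C^*(A,\VV,\HH)$ and $\hV$.
\end{thm}

\begin{proof}
Write $\theta:=X\dashind$. For $\pi$ in the domain of $\theta$ choose a unitary intertwiner $w_\pi:X\otimes_\pi K_\pi\to K_{\theta(\pi)}$. Let $\rho:=\bigoplus\pi$ on $A$. For $x\in X$ and $\xi\in K_\pi$ put $\rho(x)\xi:=w_\pi(x\otimes\xi)$ if $\theta(\pi)$ is defined, and $\rho(x)\xi:=0$ otherwise. Since $\theta$ is injective, this defines bounded operators on $K$ which respect the module actions and the first relation in \eqref{bimodule relations}. Consequently
$$
\rho(x)\rho(y)^*\rho(z)=\rho(x\langle y,z\rangle_A)=\rho({}_A\langle x,y\rangle)\rho(z),\qquad x,y,z\in X.
$$
So the second relation holds on the closed span of $\rho(X)K$, which is the sum of the spaces $K_\sigma$ with $\sigma$ in the range of $\theta$. On the other summands both of its sides vanish. This proves Proposition \ref{atomic} with $X$ and $\theta$ in place of $s$ and $\hH$.

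Now let words be products of elements of $A\cup X\cup X^*$, these three sets having degrees $0$, $1$ and $-1$. Words of degree zero lie in $A$ by \eqref{bimodule relations}. The rest of Section \ref{proof section} applies with one change. In Lemma \ref{states}, instead of taking $a=b=1$, let $a=b$ run through an approximate unit of $A$. Then $f(a^*bx)\to f(x)\neq0$, which again gives $\eta\neq0$ and $T\neq0$.
\end{proof}

\end{document}
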